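\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Synchronous Rational Group]{The Abelianization of the Synchronous Rational Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20E08; Secondary 20F05, 20F65, 20M35, 68Q70}

\begin{abstract}
We compute the abelianization of the group of all finite-state automorphisms of a regular rooted tree. Besides the signs of the actions on the levels, it has one summand $\Q$ for each finite simple group. It follows that this group is not generated by elements of finite order, and we obtain a description of its normal subgroups.
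\end{abstract}

\maketitle

The invertible synchronous transducers over a finite alphabet $X$ define a group $\F$ of automorphisms of the rooted tree~$X^*$. This group, often called the group of finite automata, goes back to Ho\v{r}ej\v{s}~\cite{Hor} and contains every automaton group over~$X$. See \cite{GNS} for a survey, \cite{NS} for problems about it, and \cite{Lav} for its generating sets. Its asynchronous counterpart was shown to be simple by Belk, Hyde, and Matucci~\cite{BHM}. The group $\F$ is far from simple, and a standard argument reduces the problem of describing its normal subgroups to that of finding its commutator subgroup. We solve this problem.

\begin{theorem}\label{thm:Main}
For every finite alphabet with at least two letters,
\[
\F/[\F,\F] \;\cong\; P\oplus\bigoplus_S \Q,
\]
where $P$ is the group of eventually periodic sequences in $\Z/2\Z$ and $S$ ranges over the isomorphism types of finite simple groups.
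\end{theorem}

Both components of the isomorphism can be computed from a transducer, so membership in $[\F,\F]$ is decidable. The first records the familiar signs on the levels of the tree. To our knowledge the second is new, and it was not known before whether $\F/[\F,\F]$ has an element of infinite order.

\begin{theorem}\label{thm:Torsion}
The elements of finite order generate a proper normal subgroup of~$\F$, with quotient $\bigoplus_S\Q$.
\end{theorem}

For example, multiplication by $3$ on the $2$-adic integers is not a product of finite-state automorphisms of finite order.

Our proof develops the two ideas of~\cite{BHM}. The first is that the primes dividing the lengths of the cycles in a transducer are constrained under composition. We replace primes by the composition factors of the groups that cycles induce on states, and the constraint becomes a homomorphism. The groups in question are classical in the theory of codes~\cite{BPR}, and a similar count of composition factors is used for commensurators of free groups in~\cite{BELRVW}.

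The second idea is that the element $(f,(f,(f,\ldots)))$ in Anderson's trick~\cite{And} is rational whenever $f$ is. In the asynchronous group, this makes every element of small support a commutator, using a conjugation that changes the lengths of words. No such conjugation exists in~$\F$. We use branching versions of the same recursion to invert operators on the abelianization, and then to show that transducers that synchronize in both directions contribute nothing except signs. The closest earlier result of this last kind that we know is the theorem of Boyle, Franks, and Kitchens~\cite{BFK} that the automorphism group of a one-sided full shift is generated by elements of finite order.

The argument works equally well if we restrict the permutations that a transducer may use. For $A\leq\Sym(X)$, let $\F_A$ be the subgroup defined by transducers whose states all permute the letters by elements of~$A$.

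\begin{theorem}\label{thm:General}
If $|X|\geq 2$ and $A$ is transitive on~$X$, then the abelianization of $\F_A$ is $P_A\oplus\bigoplus_S\Q$, where $P_A$ is the group of eventually periodic sequences in~$A/[A,A]$.
\end{theorem}

Theorem~\ref{thm:Main} is the case $A=\Sym(X)$.

\section{Background and Notation}

Fix $X=\{0,1,\ldots,d-1\}$ with $d\geq 2$ and a transitive group $A\leq\Sym(X)$. If $g$ is an automorphism of the tree $X^*$ and $u$ is a word, the \newword{restriction} $g|_u$ is the automorphism given by $g(uv)=g(u)\,g|_u(v)$. The permutation of $X$ induced by $g|_u$ is the \newword{label} of $g$ at~$u$. The labels determine $g$ and can be prescribed arbitrarily.

From now on $\F=\F_A$ is the group of automorphisms that have finitely many restrictions and have all labels in~$A$. The first condition is equivalent to asking that the words with any given label form a regular language. Let $A_N$ be the finite subgroup of elements whose restrictions to words of length $N$ are trivial. It acts faithfully and transitively on~$X^N$, and $A_1=A$.

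\begin{definition}
An \newword{automaton} with block length $N$ is a finite nonempty set $Q$ of states with a transition $q\mapsto qu$ for each \newword{block} $u\in X^N$. Words read by $Q$ are always sequences of blocks. We say that $Q$ is
\begin{enumerate}
\item \newword{strongly connected} if each state can be sent to each state by some word;\smallskip
\item \newword{primitive} if these words can all be chosen of the same length;\smallskip
\item \newword{synchronizing} if some word, called a \newword{reset word}, sends all states to the same state.
\end{enumerate}
A \newword{morphism} is a map of automata that commutes with transitions. A \newword{terminal component} is a strongly connected subautomaton.
\end{definition}

A \newword{power} of $Q$ is obtained by reading a fixed number of blocks at a time. Powers preserve primitivity and synchronization, and every automaton has a power whose terminal components are all primitive. On a uniformly random infinite input, an automaton almost surely enters a terminal component.

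\begin{definition}
A \newword{transducer} is a pair $(Q,\pi)$, where $Q$ is an automaton and the \newword{output function} $\pi$ assigns an element $\pi_q\in A_N$ to each state. It defines elements $g_q\in\F$ by
\[
g_q(uv)=\pi_q(u)\,g_{qu}(v)\qquad(u\in X^N).
\]
The \newword{output automaton} $Q^\pi$ has the same states as~$Q$, with transitions $*$ defined by $q*\pi_q(u)=qu$.
\end{definition}

Every element of $\F$ has a transducer of every block length. The automata $Q$ and $Q^\pi$ have the same underlying directed graph, so one is strongly connected or primitive exactly when the other is. We use three operations on transducers.
\begin{enumerate}
\item An output function on $Q$ induces one on each power of~$Q$. This leaves the $g_q$ unchanged and replaces $Q^\pi$ by its power.\smallskip
\item An output function $\pi$ on $Q$ pulls back along a morphism $p\colon R\to Q$. We call the result $\pi$ again. Then $p$ is also a morphism $R^\pi\to Q^\pi$, and $g_r=g_{p(r)}$.\smallskip
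\item If $\rho$ is an output function on~$Q^\pi$, put $(\rho\pi)_q=\rho_q\pi_q$. Then $Q^{\rho\pi}=(Q^\pi)^\rho$, and the element defined at $q$ by $(Q,\rho\pi)$ is the product of those defined at $q$ by $(Q^\pi,\rho)$ and $(Q,\pi)$.
\end{enumerate}

\begin{example}\label{ex:Three}
Let $d=2$. Multiplication by $3$ on the $2$-adic integers has a strongly connected transducer whose states are the carries $0,1,2$. In state $q$, the input $x$, output $y$, and next state $q'$ satisfy $3x+q=y+2q'$. The word $00$ resets~$Q$. In contrast, $q*y\equiv y-q\pmod 3$, so the letters act on $Q^\pi$ by permutations that generate~$\Sym(3)$.
\end{example}

Let $M=\F/[\F,\F]$, written additively. For $g\in\F$ and $m\geq0$, let $\sgn(g)_m$ be the sum in $A/[A,A]$ of the labels of $g$ at the words of length~$m$. This sequence is eventually periodic. Indeed, if we count modulo $|A|$ the words of length $m$ having each restriction, then the counts for $m$ determine those for~$m+1$. We obtain a homomorphism $\sgn\colon M\to P_A$, whose kernel we call~$M_0$.

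Let $B\leq\F$ consist of the elements whose labels are trivial except at the words~$1^m0$. Thus $B$ is isomorphic to the group of eventually periodic sequences in~$A$, and its elements have finite order. Let $M_1\leq M$ be generated by the images of $A$ and~$B$.

\begin{proposition}\label{prop:Split}
The map $\sgn\colon M_1\to P_A$ is an isomorphism, and hence $M=M_0\oplus M_1$.
\end{proposition}
\begin{proof}
Surjectivity is clear. An element of $M_1$ is represented by $ab$ with $a\in A$ and $b\in B$. If $\sgn(ab)=0$, then $a$ and all entries of $b$ lie in~$[A,A]$. The sequences that are constant on each level set of $b$ form a subgroup of $B$ isomorphic to a finite direct power of~$A$, and $b$ lies in its commutator subgroup. Thus $ab\in[\F,\F]$.
\end{proof}

We write $[g]$ for the component in $M_0$ of the class of~$g$. Our task is to identify~$M_0$.

\section{Composition Factors}

Let $\Lambda$ be the rational vector space with basis the isomorphism types of finite simple groups. For a finite group $H$, let $c(H)\in\Lambda$ be the sum of its composition factors, with multiplicity. In this section we construct a homomorphism $J\colon\F\to\Lambda$.

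We need the following standard facts about a finite monoid~$E$ (see \cite[Chapter~1]{Ste}). It has a unique minimal ideal. An idempotent $e$ lies in this ideal if and only if $eEe$ is a group, in which case we call $e$ \newword{minimal}. If $e$ and $f$ are minimal, then $e=ab$ and $f=ba$ for some $a\in eEf$ and $b\in fEe$.

Suppose that $E$ acts transitively on the right of a finite set~$Q$, and let $e$ be a minimal idempotent. The group $H=eEe$ acts transitively on~$Qe$, and we put
\[
j(E,Q)=c(H)-c(H_q),
\]
where $H_q$ is the stabilizer of a point $q\in Qe$. This does not depend on~$e$, since the maps $h\mapsto bha$ and $q\mapsto qa$ identify the actions obtained from $e$ and~$f$. It is also unchanged when we replace $E$ by its image in the transformations of~$Q$, since this divides $H$ and $H_q$ by the same normal subgroup. Thus $j(E,Q)$ makes sense for infinite monoids as well. For a strongly connected automaton, we take $E$ to be the monoid of words and write~$j(Q)$. If $Q$ is synchronizing, then $Qe$ is a point and $j(Q)=0$.

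\begin{lemma}\label{lem:Additive}
Let $p\colon R\to Q$ be a morphism of strongly connected automata, let $q\in Q$, and let $E_q$ be the monoid of words that fix~$q$. Then $E_q$ is transitive on $p^{-1}(q)$, and
\[
j(R)=j(Q)+j\bigl(E_q,p^{-1}(q)\bigr).
\]
Moreover, for every output function $\pi$ on $Q$,
\begin{equation}\label{eq:Cover}
j(R)-j(R^\pi)=j(Q)-j(Q^\pi).
\end{equation}
\end{lemma}
\begin{proof}
A word taking one point of $p^{-1}(q)$ to another must fix~$q$, which gives transitivity. Let $E$ be the finite monoid of transformations of $R$ induced by words, and replace $E_q$ by its image in~$E$. Since $Q$ is strongly connected, some element of the minimal ideal of $E$ fixes~$q$. Let $e$ be its idempotent power, and let $H=eEe$. Then $eE_qe=H_q$ is a group, so $e$ is also minimal in~$E_q$. For $r\in p^{-1}(q)e$, the first formula now reads
\[
c(H)-c(H_r)=\bigl(c(H)-c(H_q)\bigr)+\bigl(c(H_q)-c(H_r)\bigr).
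\]

A word $w$ fixes $q$ in $Q$ if and only if $g_q(w)$ fixes $q$ in~$Q^\pi$. In this case the action of $w$ on $p^{-1}(q)$ in $R$ equals that of $g_q(w)$ in~$R^\pi$. Hence $j(R)-j(Q)=j(R^\pi)-j(Q^\pi)$.
\end{proof}

\begin{definition}
Let $g\in\F$, and choose a transducer $(Q,\pi)$ with $g=g_q$. For almost every $\omega\in X^\omega$, reading $\omega$ from $q$ leads into a terminal component~$C$. Put
\[
J(g,\omega)=j(C)-j(C^\pi),
\]
and let $J(g)\in\Lambda$ be the expected value of $J(g,\omega)$.
\end{definition}

This expected value is a finite sum whose coefficients are absorption probabilities, and these are rational.

\begin{proposition}\label{prop:Homomorphism}
The map $J\colon\F\to\Lambda$ is a well-defined homomorphism.
\end{proposition}
\begin{proof}
Given two transducers for $g$ with the same block length, take the part of the product automaton that can be reached from the pair of initial states. The two output functions have the same pullback to it. Since morphisms take terminal components onto terminal components, \eqref{eq:Cover} shows that the two values of $J(g,\omega)$ agree almost everywhere.

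To compare block lengths $1$ and~$N$, let $Z$ be the automaton on $\Z/N\Z$ in which every letter adds~$1$. Taking a product with~$Z$, we can find a transducer for $g$ of block length $1$ that maps to~$Z$, with initial state over~$0$. The states over $0$ form a transducer for $g$ of block length~$N$. If $C$ is a terminal component and $C_0$ is its part over~$0$, then Lemma~\ref{lem:Additive} gives
\[
j(C)=j(Z)+j(C_0)\qquad\text{and}\qquad j(C^\pi)=j(Z)+j(C_0^\pi).
\]
Thus both block lengths give the same value.

Finally, let $(Q,\pi)$ and $(R,\rho)$ be transducers of block length $1$ for $h$ and~$g$, respectively. Then $gh$ has a transducer on $Q\times R$, with transitions $(q,r)x=(qx,r\pi_q(x))$ and output function $(q,r)\mapsto\rho_r\pi_q$. If $C$ is a terminal component, then the projections are morphisms $C\to Q$ and $C^\pi\to R$. Applying \eqref{eq:Cover} to both terms of
\[
j(C)-j(C^{\rho\pi})=\bigl(j(C)-j(C^\pi)\bigr)+\bigl(j(C^\pi)-j((C^\pi)^\rho)\bigr)
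\]
gives $J(gh,\omega)=J(h,\omega)+J(g,h(\omega))$ almost everywhere. Since $h$ preserves the uniform measure, $J(gh)=J(h)+J(g)$.
\end{proof}

\begin{example}
For the element $g$ of Example~\ref{ex:Three}, we have $j(Q)=0$ and $j(Q^\pi)=c(\Sym(3))-c(\Sym(2))$. Thus $J(g)=-c(\Z/3\Z)\neq0$, and $g$ is not a product of elements of finite order.
\end{example}

\section{Divisibility}

Our next goal is to show that $M_0$ is a rational vector space.

Let $L\subseteq X^*$ be regular and prefix-free. For $g\in\F$, let $g^L\in\F$ be the element that sends $uv$ to $u\,g(v)$ for each $u\in L$ and fixes all words with no prefix in~$L$. For $d=2$ and $L=1^*0$, this is the solution of $h=(g,h)$ used in~\cite{BHM}.

It will be useful in the next section to allow some letters that can be read but not changed. Fix $n\geq3$ and $0\leq k\leq n-3$. Divide words into blocks of length~$n$, and call the last $k$ letters of each block \newword{passive}. Let $\G$ be the group of elements of $\F$ that never change a passive letter. If the words of $L$ are sequences of blocks, then $g\mapsto g^L$ is an endomorphism of~$\G$, and it induces an endomorphism $\Delta_L$ of the abelianization~$\G^\ab$. When $k=0$ we have $\G=\F$, and no condition on the lengths is needed. These operators have the following properties.
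\begin{enumerate}
\item[(a)] $\Delta_{LL'}=\Delta_L\Delta_{L'}$.\smallskip
\item[(b)] $\Delta_{L\sqcup L'}=\Delta_L+\Delta_{L'}$ whenever the disjoint union is prefix-free.\smallskip
\item[(c)] If $h\in\G$ has trivial restriction at each word of~$L$, then $\Delta_{h(L)}=\Delta_L$, because $hg^Lh^{-1}=g^{h(L)}$.
\end{enumerate}
By (c) and the transitivity of~$A$, the operator $\Delta_u=\Delta_{\{u\}}$ depends only on the length and the passive letters of~$u$.

The sets in the next lemma need not be related by any automorphism of the tree. We compare them after adding a larger set to both. Let $W$ be the set of blocks that begin with~$00$.

\begin{lemma}\label{lem:Slide}
Let $L\subseteq W^*$ be regular, let $w\in W$, and let $e$ be a block beginning with~$1$. If $z$ is a word of length $2n$ that begins with $1$ and has the same passive letters as~$we$, then $\Delta_{Lwe}=\Delta_{Lz}$.
\end{lemma}
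\begin{proof}
Write $w=00v$. We will show that
\[
\Delta_{L00ve}=\Delta_{L01ve}=\Delta_{L11ve}=\Delta_{Lz}.
\]
For the last equality, note that $L1$ is prefix-free and that $11ve$ and $z$ differ only in letters that are not passive. We can therefore apply (c), changing those letters in the same way below each word of~$L1$.

Each of the first two equalities has the form $\Delta_{K0t}=\Delta_{K1t}$. For the first, put $(K,t,i,\ell)=(L0,ve,1,1)$, and for the second, put $(K,t,i,\ell)=(L,1ve,2,0)$. Call a position a \emph{guard} if it is congruent to $i$ modulo~$n$, where positions are numbered from~$1$. Let $K'$ be the set of all words whose length is congruent to $\ell$ modulo $n$ and which have $0$ at every guard. Then $K\subseteq K'$. For $u\in K'$ and $x\in X$, the first guard of $uxt$ beyond $u$ occurs at a fixed place in $t$ and carries a~$1$. It follows that $K'Xt$ is prefix-free, and that no word of $K$ longer than $u$ is a prefix or an extension of~$uxt$.

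Choose $a\in A$ with $a(0)=1$, and let $h$ have label $a$ at the words of $K$ and trivial labels elsewhere. It changes only positions congruent to $\ell+1$, which are neither passive nor guards. Thus $h\in\G$ and $h(K')=K'$. By the previous paragraph, $h$ maps
\[
K0t\sqcup(K'\setminus K)1t\qquad\text{onto}\qquad K'1t=K1t\sqcup(K'\setminus K)1t
\]
with trivial restrictions. Now apply (b) and (c), and cancel $\Delta_{(K'\setminus K)1t}$.
\end{proof}

For the rest of this section $k=0$. Let $\alpha=\Delta_x\colon M\to M$, where $x$ is any letter. Every $\Delta_L$ preserves~$M_0$, since
\[
\sgn(g^L)_m=\sum_{i\leq m}|L\cap X^i|\,\sgn(g)_{m-i}.
\]
The operator $\alpha$ also preserves~$M_1$, since $a^{\{0\}}$ and $b^{\{1\}}$ lie in $B$ for $a\in A$ and $b\in B$. Writing $g$ as an element of $A$ times $\prod_x(g|_x)^{\{x\}}$, we obtain
\begin{equation}\label{eq:Recursion}
[g]=\alpha\sum_{x\in X}[g|_x].
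\end{equation}
Hence $\alpha$ maps $M_0$ onto itself. It is also injective, because $g\mapsto\sum_x g|_x$ induces a left inverse on~$M$.

\begin{lemma}\label{lem:Invert}
Let $n\geq3$, and let $m(t)=\sum_{i\geq1}m_it^i$ be an integer polynomial such that $\sum_i|m_i|\,d^{-(n-2)i}\leq1$. Then $1-m(\alpha^n)$ is invertible on~$M_0$.
\end{lemma}
\begin{proof}
Let $e=10^{n-1}$, and put $\Theta(L)=\Delta_{Le}$ for regular $L\subseteq W^*$. Then $\Theta$ is additive on disjoint unions and takes the value $\alpha^n$ on the empty word. For $w\in W$, property (a) and Lemma~\ref{lem:Slide} with $z=ew$ give
\[
\Theta(wL)=\alpha^n\,\Theta(L)\qquad\text{and}\qquad\Theta(Lw)=\Theta(L)\,\alpha^n.
\]
Since $|W|=d^{n-2}$, Kraft's inequality provides a prefix-free set $C$ of nonempty words over $W$ with exactly $|m_i|$ words of $i$ blocks. Give each of these words the sign of~$m_i$. Every word of $C^*$ factors uniquely over~$C$. Let $L_+$ and $L_-$ be the regular sets on which the product of the signs is positive and negative, respectively, and let $\Sigma=\Theta(L_+)-\Theta(L_-)$. Separating first the initial factor and then the final factor of each nonempty word, we find that
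\[
\Sigma=\alpha^n+m(\alpha^n)\Sigma\qquad\text{and}\qquad\Sigma=\alpha^n+\Sigma\,m(\alpha^n).
\]
As $\alpha$ is invertible on~$M_0$, so is $1-m(\alpha^n)$.
\end{proof}

\begin{proposition}\label{prop:VectorSpace}
For each $x\in M_0$ there is an $n\geq1$ with $d^n\alpha^nx=x$. Moreover, $M_0$ is a rational vector space.
\end{proposition}
\begin{proof}
Take a transducer of block length $1$ for an element representing~$x$. Let $D$ be the adjacency matrix of its graph, and let $\mathbf{x}$ be the vector with entries~$[g_q]$. By~\eqref{eq:Recursion}, $D\mathbf{x}=\alpha^{-1}\mathbf{x}$. Since $D/d$ is stochastic, its eigenvalues of modulus $1$ are semisimple and are roots of unity. Let $n$ be a large multiple of their orders. Then $D^n$ is annihilated by
\[
(t-d^n)\prod_{|\lambda|<d}(t-\lambda^n),
\]
where $\lambda$ runs over the indicated eigenvalues of~$D$, with multiplicity. The product over $\lambda$ has integer coefficients, being the characteristic polynomial of $D^n$ divided by a power of $t-d^n$. Writing $\prod(1-\lambda^nt)=1-m(t)$, we get
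\[
\bigl(1-m(\alpha^n)\bigr)(1-d^n\alpha^n)\,\mathbf{x}=0.
\]
For large $n$,
\[
\sum_i|m_i|\,d^{-(n-2)i}\leq\prod_{|\lambda|<d}\Bigl(1+\frac{|\lambda|^n}{d^{n-2}}\Bigr)-1\leq1,
\]
so Lemma~\ref{lem:Invert} gives $d^n\alpha^nx=x$.

Now let $p$ be a prime. Replacing $n$ by a multiple, we may assume that $d^{n-2}\geq p$. Choose $0\leq r<p$ such that $p$ divides $d^n-r$. The automorphisms $\alpha^n$ and $1-r\alpha^n$ of $M_0$ commute with $d^n\alpha^n$, so they restrict to automorphisms of its fixed subgroup. On that subgroup, $1-r\alpha^n=(d^n-r)\alpha^n$. Thus multiplication by $p$ is bijective on a subgroup containing~$x$. Since $x$ was arbitrary, it is bijective on~$M_0$.
\end{proof}

In particular, $[g]=0$ whenever the class of $g$ in $M$ has finite order.

\begin{proposition}\label{prop:Primitive}
If $(Q,\pi)$ is a transducer with $Q$ primitive, then $[g_q]$ has the same value $[Q,\pi]$ for all states~$q$. These values span~$M_0$.
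\end{proposition}
\begin{proof}
Let $(Q,\pi)$ be any transducer. Pass to a power, of block length~$N$, such that the terminal components are primitive and $d^N\alpha^N$ fixes every~$[g_q]$. Then \eqref{eq:Recursion} gives
\[
[g_q]=d^{-N}\sum_{u\in X^N}[g_{qu}].
\]
So for each linear functional $\varphi\colon M_0\to\Q$, the function $q\mapsto\varphi([g_q])$ is harmonic. By the maximum principle, it is constant on each terminal component, and it vanishes if it vanishes on all of them. Both assertions follow.
\end{proof}

\section{Synchronization}

Here we show that a transducer contributes nothing to $M_0$ if both of its automata are synchronizing. We begin with another application of Lemma~\ref{lem:Slide}, this time with passive letters.

\begin{lemma}\label{lem:Transient}
Let $U\subseteq X^{n-k}$ satisfy $|U|\leq d^{n-k-2}$, and call the blocks in $UX^k$ \newword{live}. Let $f\in\G$, and suppose that $f|_u=1$ whenever $u$ is a sequence of blocks whose last block is not live. Then the class of $f$ in $\G^\ab$ has finite order.
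\end{lemma}
\begin{proof}
Let $Q$ be the transducer whose states are the restrictions of $f$ to sequences of blocks, with initial state $q_0=f$. These restrictions lie in~$\G$. Let $x_q$ be the class of $g_q$ in $\G^\ab\otimes\Q$. Since each $\pi_q$ is an element of $\G$ of finite order,
\begin{equation}\label{eq:Live}
x_q=\sum_b\Delta_b\,x_{qb}.
\end{equation}
Here and below, $b$ and $b'$ run over the live blocks.

Choose an injection $u\mapsto\bar u$ from $U$ to $X^{n-k-2}$. For a live block $b=uy$, put $w(b)=00\bar uy$ and $e(b)=10\bar uy$. Both have the same passive letters as~$b$. Let $L_q\subseteq W^*$ be the regular set of words $w(b_1)\cdots w(b_m)$ such that $m\geq0$ and $q_0b_1\cdots b_m=q$, and consider
\[
\xi=\sum_{q,b}\Delta_{L_qe(b)}\,x_{qb}.
\]
By \eqref{eq:Live} and Lemma~\ref{lem:Slide},
\[
\xi=\sum_{q,b,b'}\Delta_{L_qe(b)b'}\,x_{qbb'}=\sum_{q,b,b'}\Delta_{L_qw(b)e(b')}\,x_{qbb'}.
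\]
For each state $q'$, the sets $L_qw(b)$ with $qb=q'$ partition the nonempty words of~$L_{q'}$. Only $L_{q_0}$ contains the empty word, so the last sum equals
\[
\xi-\sum_{b'}\Delta_{e(b')}\,x_{q_0b'}=\xi-x_{q_0}.
\]
Therefore $x_{q_0}=0$.
\end{proof}

\begin{lemma}\label{lem:Reset}
Let $(Q,\pi)$ be a primitive transducer of block length $2N$ that never changes the second half of a block. Suppose that there are $r\in X^N$ and $q_0\in Q$ such that every block with second half $r$ sends every state to~$q_0$. Then $[Q,\pi]=0$.
\end{lemma}
\begin{proof}
Call the blocks of $Q$ \emph{pairs}, and call a pair a \emph{reset} if its second half is~$r$. Let $f$ act as $g_{q_0}$ up to and including the first reset, and copy its input afterwards. If we cut the input after each reset, then $g_{q_0}$ acts by applying $f$ to each of the resulting stretches.

Choose $\ell\geq2$ with $(1-d^{-N})^{\ell-1}\leq d^{-2}$, and define $\G$ using $n=2N\ell$ and $k=N$. Then $f\in\G$. The set $U$ of words of length $n-k$ that contain no reset has at most $d^{n-k-2}$ elements. By Lemma~\ref{lem:Transient}, the class of $f$ in $\G^\ab$ has finite order, so every homomorphism $\G\to M_0$ kills~$f$.

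For $1\leq i\leq\ell$ and $h\in\G$, define $\Phi_i(h)\in\F$ as follows. Number the pairs of the input $1,2,\ldots$, and cut it after each reset whose number is congruent to $i$ modulo~$\ell$. Copy the first piece, and apply $h$ to each later piece, including an unfinished one. Within these later pieces, the letters that determine the cuts are passive. Thus $\Phi_i(h)$ preserves the cuts, and $\Phi_i\colon\G\to\F$ is a homomorphism.

The element $\Phi_i(f)$ applies $f$ to exactly those stretches that follow a reset with number congruent to~$i$, while $f$ itself acts on the first stretch. Hence
\[
g_{q_0}=f\,\Phi_1(f)\cdots\Phi_\ell(f),
\]
and each factor has trivial image in~$M_0$.
\end{proof}

The following proof treats odd and even blocks separately, a device familiar from reversible cellular automata~\cite{Kari}.

\begin{proposition}\label{prop:Sync}
If $Q$ is primitive and both $Q$ and $Q^\pi$ are synchronizing, then $[Q,\pi]=0$.
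\end{proposition}
\begin{proof}
After passing to a power, of block length~$N$, each of $Q$ and $Q^\pi$ has a reset word consisting of one block. Consider two transducers of block length $2N$ on the states of~$Q$. In state~$q$, both send the input $uv$ to $\pi_q(u)v$. The first moves to $(qu)v$, and the second moves to~$(qu)*v$. Each has the same graph as the second power of~$Q$, and each satisfies the hypotheses of Lemma~\ref{lem:Reset}.

Fix $q$, and let $h$ be defined by the first transducer at~$q$. It writes the output of $g_q$ on odd blocks and copies even blocks. Consequently $g_qh^{-1}$ copies odd blocks, and it follows the state of $Q$ by using the transitions of $Q^\pi$ on odd blocks and those of $Q$ on even blocks. Its restrictions to words of length $N$ are therefore defined by the second transducer. Lemma~\ref{lem:Reset} and \eqref{eq:Recursion} give $[h]=0$ and $[g_qh^{-1}]=0$, so $[g_q]=0$.
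\end{proof}

\section{The Commutator Subgroup}

We now show that $J\colon M_0\to\Lambda$ is an isomorphism, by constructing an analogue of $j$ with values in~$M_0$.

Let $Q$ be primitive, and fix a state~$q_0$. After passing to a power, we can send each state $q$ to $q_0$ by a block~$u_q$. If we choose $\pi_q$ with $\pi_q(u_q)=0^N$, then $Q^\pi$ is synchronizing. (This is an easy substitute for the road colorings of~\cite{AGW}.)

\begin{definition}
For a primitive automaton $Q$, let $\psi(Q)=[R,\pi]$, where $R$ is a power of $Q$ and $\pi$ is an output function for which $R^\pi$ is synchronizing.
\end{definition}

To see that this is well-defined, let $\pi$ and $\pi'$ be two choices, which we may assume are defined on the same power~$R$. Then
\[
[R,\pi']-[R,\pi]=[R^\pi,\pi'\pi^{-1}]=0
\]
by Proposition~\ref{prop:Sync}. Clearly $\psi$ is unchanged by powers and vanishes on synchronizing automata. Composing output functions gives
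\begin{equation}\label{eq:Psi}
[Q,\pi]=\psi(Q)-\psi(Q^\pi)
\end{equation}
for every primitive transducer. If $R\to Q$ is a morphism of primitive automata and $\pi$ is an output function on~$Q$, then $[R,\pi]=[Q,\pi]$, and so
\begin{equation}\label{eq:PsiCover}
\psi(R)-\psi(Q)=\psi(R^\pi)-\psi(Q^\pi).
\end{equation}

Call a morphism \newword{collapsing} if each of its fibers is sent to a single state by some word.

\begin{lemma}\label{lem:Collapse}
If $R\to Q$ is a collapsing morphism of primitive automata, then $\psi(R)=\psi(Q)$.
\end{lemma}
\begin{proof}
The morphism remains collapsing when we pass to powers, so we may assume that $Q^\pi$ is synchronizing for some~$\pi$. If $w$ collapses the fiber over $q$ in~$R$, then $g_q(w)$ collapses it in~$R^\pi$. Thus $R^\pi$ is synchronizing too, and the right side of \eqref{eq:PsiCover} vanishes.
\end{proof}

\begin{definition}
A \newword{model} for a finite group $H$ is a primitive automaton $T$ with a free left action of $H$ by automorphisms, such that the quotient $H\bs T$ is synchronizing.
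\end{definition}

Every finite group has a model: choose a surjection $\eta\colon X^N\to H$, and let $T=H$ with transitions $t\mapsto t\,\eta(u)$. Powers of models are models.

\begin{lemma}\label{lem:Reduce}
For every primitive automaton $Q$, there are finite groups $K\leq H$ and a model $T$ for $H$ such that $\psi(Q)=\psi(K\bs T)$.
\end{lemma}
\begin{proof}
Let $r$ be the least size of a set of the form $Qw$, and let $R$ be the set of $r$-tuples that enumerate such a set of size~$r$. By minimality, $R$ is closed under the coordinatewise transitions. The group $\Sym(r)$ acts freely on $R$ by permuting coordinates. Pass to powers of $Q$ and $R$ so that $R$ has a primitive terminal component~$T$, and let $H\leq\Sym(r)$ be the stabilizer of~$T$. Distinct terminal components are disjoint, so two tuples in $T$ with the same underlying set differ by an element of~$H$.

Choose $w$ with $|Qw|=r$, lengthening it if necessary so that it is a sequence of the new blocks. It sends every tuple to one with underlying set~$Qw$. Thus $w$ resets $H\bs T$, and $T$ is a model for~$H$. Let $K\leq H$ be the stabilizer of the first coordinate. Projection to this coordinate is a morphism $K\bs T\to Q$. Two tuples in $T$ with the same underlying set and the same first coordinate differ by an element of~$K$, so $w$ collapses every fiber. Now apply Lemma~\ref{lem:Collapse}.
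\end{proof}

The next lemma is in the spirit of the work of Adler, Kitchens, and Marcus~\cite{AKM} on almost conjugacy of group actions on shifts of finite type.

\begin{lemma}\label{lem:Models}
If $T_1$ and $T_2$ are models for $H$ and $K\leq H$, then $\psi(K\bs T_1)=\psi(K\bs T_2)$.
\end{lemma}
\begin{proof}
By passing to powers with a large common block length~$N$, we may arrange the following.
\begin{enumerate}
\item In each $T_i$, any state can be sent to any state by a block with any prescribed first letter.\smallskip
\item There are states $t_i^*\in T_i$, a block $u_0$ beginning with~$0$, and a block $v_0$ beginning with~$1$ such that $T_1u_0=Ht_1^*$ and $T_2v_0=Ht_2^*$.
\end{enumerate}
Let $H$ act diagonally on $T_1\times T_2$, and let $O$ be the orbit of $(t_1^*,t_2^*)$. For each orbit $s=H(t_1,t_2)$, use (1) and (2) to choose a block $v_s$ beginning with $0$ and a block $u_s$ beginning with $1$ such that
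\[
(t_1u_0,\,t_2v_s)\in O\qquad\text{and}\qquad(t_1u_s,\,t_2v_0)\in O.
\]
These conditions do not depend on the representative of~$s$. Acting separately below the letters $0$ and~$1$, we can find $\pi_s\in A_N$ with $\pi_s(u_0)=v_s$ and $\pi_s(u_s)=v_0$. Make $T_1\times T_2$ into an automaton by
\[
(t_1,t_2)\,u=\bigl(t_1u,\;t_2\pi_s(u)\bigr),\qquad s=H(t_1,t_2),
\]
and let $T$ be the set of states that can be reached from~$O$. Then $H$ acts on $T$ by automorphisms, and $\pi$ is an output function on~$H\bs T$. The projections $T\to T_1$ and $T^\pi\to T_2$ are equivariant morphisms. By construction, $u_0$ sends $T$ into~$O$, and $v_0$ sends $T^\pi$ into~$O$.

Since the actions are free, $O$ projects injectively to each factor. From any state of~$T$, we can therefore reach any given point of $O$ in two blocks, by first steering the $T_1$-coordinate and then reading~$u_0$. We can then also do so in three blocks. Hence $T$ is strongly connected and aperiodic, that is, primitive.

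The set $K\bs O$ also projects injectively to each $K\bs T_i$. It follows that $u_0$ collapses the fibers of $K\bs T\to K\bs T_1$, and that $v_0$ collapses those of $(K\bs T)^\pi\to K\bs T_2$. Lemma~\ref{lem:Collapse} and \eqref{eq:Psi} give
\[
\psi(K\bs T_1)-\psi(K\bs T_2)=[K\bs T,\pi]=[H\bs T,\pi].
\]
Both $H\bs T$ and $(H\bs T)^\pi$ are synchronizing, so this is zero by Proposition~\ref{prop:Sync}.
\end{proof}

In particular, we can define $\psi(H)=\psi(T)$, where $T$ is any model for~$H$.

\begin{lemma}\label{lem:JordanHolder}
If $T$ is a model for $H$ and $K\leq H$, then
\[
\psi(K\bs T)=\psi(H)-\psi(K).
\]
Moreover, $\psi(H)$ is the sum of the $\psi(S)$ over the composition factors $S$ of~$H$, and $J(\psi(H))=c(H)$.
\end{lemma}
\begin{proof}
Pass to a power and choose an output function $\pi$ on $K\bs T$ such that $(K\bs T)^\pi$ is synchronizing. Then $T^\pi$ is a model for~$K$, so \eqref{eq:PsiCover} gives $\psi(T)-\psi(K\bs T)=\psi(K)$. If $K$ is normal, then $K\bs T$ is a model for~$H/K$, and hence $\psi(H)=\psi(H/K)+\psi(K)$. The second assertion follows by induction.

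For the last, pass to a power and choose $\rho$ such that $T^\rho$ is synchronizing. Since $J$ kills the torsion group~$M_1$, we have $J(\psi(H))=j(T)-j(T^\rho)=j(T)$. Apply Lemma~\ref{lem:Additive} to $T\to H\bs T$. The quotient is synchronizing, so it contributes zero. On a fiber, which we identify with~$H$, the monoid $E_q$ acts transitively and commutes with left translations. It therefore acts as the group of right translations, and $j(T)=c(H)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Main} and~\ref{thm:General}]
By Proposition~\ref{prop:Primitive} and~\eqref{eq:Psi}, the vector space $M_0$ is spanned by the elements $\psi(Q)$ with $Q$ primitive. By Lemmas~\ref{lem:Reduce} and~\ref{lem:JordanHolder}, it is spanned by the $\psi(S)$ with $S$ a finite simple group. The homomorphism $J\colon M_0\to\Lambda$ is necessarily $\Q$-linear, and it sends this spanning family to the standard basis. Thus it is an isomorphism. Together with Proposition~\ref{prop:Split}, this shows that
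\[
(\sgn,J)\colon\F/[\F,\F]\longrightarrow P_A\oplus\Lambda
\]
is an isomorphism.
\end{proof}

\section{Normal Subgroups}

We have shown that $[\F,\F]=\ker(\sgn)\cap\ker J$. We finish with the consequences announced in the introduction, which hold for every transitive~$A$.

\begin{proof}[Proof of Theorem~\ref{thm:Torsion}]
Let $\mathcal{T}$ be the normal subgroup generated by the elements of finite order. Since $A\leq\mathcal{T}$, the image of $g^{\{x\}}$ in $\F/\mathcal{T}$ does not depend on the letter~$x$. Every element of $\F/\mathcal{T}$ can therefore be represented both as $g^{\{0\}}$ and as~$g^{\{1\}}$, so this quotient is abelian. The image of $\mathcal{T}$ in $M$ contains~$M_1$, and $\mathcal{T}\leq\ker J$. Hence $\mathcal{T}=\ker J$ and $\F/\mathcal{T}\cong\Lambda$.
\end{proof}

Taking restrictions identifies $\F$ with the permutational wreath product $\F\wr_{X^n}A_n$. We thus obtain explicit surjections
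\[
\varphi_n\colon\F\longrightarrow(P_A\oplus\Lambda)\wr_{X^n}A_n
\]
by applying $(\sgn,J)$ in each coordinate.

\begin{theorem}
The nontrivial normal subgroups of $\F$ are exactly the preimages under the maps $\varphi_n$ of normal subgroups of the virtually abelian groups $(P_A\oplus\Lambda)\wr_{X^n}A_n$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:General}, $\ker\varphi_n$ is the product of the copies of $[\F,\F]$ below the words of length~$n$, and in particular it is nontrivial. For the converse we use the usual double commutator argument (see~\cite{Gri}). Let $\mathcal{N}$ be a normal subgroup containing an element $f$ that moves a word $u$ of length~$n$. For $g,h\in\F$, the element
\[
g^{\{u\}}\,f\,\bigl(g^{\{u\}}\bigr)^{-1}f^{-1}
\]
lies in~$\mathcal{N}$, and it is the product of $g^{\{u\}}$ with an element supported below~$f(u)$. Its commutator with $h^{\{u\}}$ is therefore~$[g,h]^{\{u\}}$. Conjugating by~$A_n$, we conclude that $\ker\varphi_n\leq\mathcal{N}$.
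\end{proof}

\begin{note}
The homomorphism $J$ also gives information about individual automaton groups. Suppose that a strongly connected transducer $(Q,\pi)$ is reversible but not bireversible, meaning that all letters act as permutations on $Q$ but not all do so on~$Q^\pi$. The linear map $\Lambda\to\mathbb{R}$ given by $S\mapsto\log|S|$ sends $j(E,Q)$ to $\log|Qe|$. It thus takes the value $\log|Q|$ on $j(Q)$ and a smaller value on~$j(Q^\pi)$. So all of the $J(g_q)$ are equal and nonzero, and $g_q\mapsto1$ extends to a homomorphism from the group generated by the states onto~$\Z$. For connected automata, this strengthens the theorem of Godin, Klimann, and Picantin~\cite{GKP} that the semigroup they generate is torsion-free.
\end{note}

\end{document}
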